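# The Optimal Constant for Moving Frames along Sobolev Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appolloni and Sharp proved that a Sobolev map from the $m$-ball into a Grassmannian has a controlled Coulomb frame if a Morrey norm of its gradient is small enough. We determine the optimal constant, for every $m\ge2$ and every real Grassmannian. For maps $B^3\to S^2$ the threshold is the scaled energy $8\pi$ of $x/|x|$. The proof extends the map to hyperbolic space by minimising energy, and excludes singularities of codimension three by a monotonicity formula.

We also answer their question about maps of small mean oscillation. Such maps have frames of small mean oscillation, and they have controlled Coulomb frames, but in general no frame has both properties.

## 1. Introduction

Moving frames of finite energy have been a basic tool in geometric PDE since Hélein's work on harmonic maps and conformal immersions [Hé]. His Lemma 5.1.4 produces a controlled Coulomb frame for a field of planes of small energy on the disc. Using the gauge of Rivière–Struwe [RS], Appolloni and Sharp [AS] extended this to all dimensions, with a Morrey norm in place of the energy.

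Let $m\ge2$ and $1\le n<d$. Let $B=B^m_1$ be the open unit ball, put $D_r(x)=B_r(x)\cap B$, and write
$$\|f\|_M^2=\|f\|^2_{M^{2,m-2}(B)}=\sup_{x\in B,\ r>0}r^{2-m}\int_{D_r(x)}|f|^2 .$$
We regard $G=G(n,d)$ as the set of orthogonal projections of rank $n$ in $\mathbb R^d$, with the Hilbert–Schmidt metric. For $\Pi\in W^{1,2}(B,G)$ set $\omega_\Pi=\Pi\,\mathrm d\Pi-\mathrm d\Pi\,\Pi$, so that $|\omega_\Pi|=|\mathrm d\Pi|$. If $\Pi$ is the tangent projection along a map $u:B\to\mathcal N^n\subset\mathbb R^d$, then $\omega_\Pi$ is Rivière's connection form [AS, Lemma 2.2].

A *frame* for $\Pi$ is a $W^{1,2}$ map $P$ into $\mathrm O(d)$ with $\Pi=P\Pi_0P^T$, where $\Pi_0=\mathrm{diag}(\mathrm{Id}_n,0)$. Its columns $e_i,\nu_j$ are orthonormal bases of the image and kernel of $\Pi$. Let $A$ be the block-diagonal part of $P^T\mathrm dP$, with entries $e_i\cdot\mathrm de_j$ and $\nu_i\cdot \mathrm d\nu_j$. Then
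$$|\mathrm dP|^2=|A|^2+|\mathrm d\Pi|^2. \tag{1.1}$$
The frame is *Coulomb* if $\mathrm d^*A=0$.

Call $\varepsilon\in(0,\infty]$ *admissible* if there is $C=C(m,d,\varepsilon)$ such that every $\Pi\in W^{1,2}(B,G)$ with $\|\omega_\Pi\|_M<\varepsilon$ has a Coulomb frame with
$$\|\mathrm dP\|_M\le C\|\omega_\Pi\|_M .\tag{1.2}$$
The main result of [AS] (Theorem 1.5 there, which contains their Theorem 1.1) says that some $\varepsilon_0(m,d)>0$ is admissible.

### 1.1 The optimal Morrey constant

Set $b_2=1$ and $b_m=\frac12|B_1^{m-2}|$ for $m\ge3$, and define
$$\varepsilon_*=\sqrt{b_m\Lambda},\qquad \Lambda=\begin{cases}8\pi&\text{if }\min\{n,d-n\}\ge2,\\ 16\pi&\text{if }d=3,\\ \infty&\text{otherwise.}\end{cases}$$

**Theorem 1.1.**

1. *If $m\ge3$ and $\Lambda<\infty$, then $\varepsilon$ is admissible if and only if $\varepsilon\le\varepsilon_*$. There is a map with $\|\omega_\Pi\|_M=\varepsilon_*$ which has no frame.*
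2. *If $m=2$ and $\Lambda<\infty$, then $\varepsilon$ is admissible if and only if $\varepsilon<\varepsilon_*$.*
3. *If $\Lambda=\infty$, then $\varepsilon=\infty$ is admissible.*

**Remark 1.2.** For $\mathcal N=S^2\subset\mathbb R^3$ we have $|\omega_\Pi|^2=2|\mathrm du|^2$. So if $u\in W^{1,2}(B^3_1,S^2)$ has $\|\mathrm du\|_M^2<8\pi$, then $u^*\mathrm TS^2$ has a Coulomb frame satisfying (1.2) with an absolute constant. The obstruction $x/|x|$ noted in [AS, Remark 1.2] is therefore extremal.

The example in part 1 is a tangent projection along a map into a submanifold when $(n,d)=(2,3)$, and also when $n\ge5$ and $d-n\ge2$ (see the Appendix). For other $(n,d)$ we do not decide whether restricting to tangent projections allows a larger constant.

**Remark 1.3.** On the disc it is customary to use the energy $\frac12\int|\mathrm d\Pi|^2$, for which Hélein's constant is $8\pi/3$. The sharp values for tangent planes of conformal immersions are known to be $8\pi$ for $d=3$ and $4\pi$ for $d\ge4$. They rest on the estimates of Müller–Šverák [MS]. See Plotnikov–Toland [PT] for the history and for general maps into $S^2$. Part 2 agrees with these values and covers all ranks. We know of no earlier sharp value for $m\ge3$.

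**Outline of the Proof of Theorem 1.1.** We extend $\Pi$ to an energy minimiser $U$ on a piece of hyperbolic $(m+1)$-space. The density of $U$ at a point is bounded, up to a small error, by the energy of $\Pi$ in the visual metric from that point. This is modelled on Gromov's bound for minimal varieties [Gr, Theorem 8.3.A]. See [N] for related monotonicity formulae and [BK] for a recent use of Gromov's bound.

Below $\varepsilon_*$ the density is too small for a singularity of codimension three, and it follows that $\nabla U\in L^3$. Parallel transport along the segments issuing from a well-chosen point then gives a frame of controlled energy, and a frame of least energy satisfies (1.2). When $m\ge3$, a study of equality in the density bound shows that the constant stays bounded up to the threshold.

### 1.2 Frames along maps of small mean oscillation

Question 1.4 of [AS] asks whether the Morrey hypothesis can be replaced by smallness of
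$$[\Pi]_{BMO}^2=\sup_{B_r(x)\subset B}r^{-m}\int_{B_r(x)}|\Pi-\overline\Pi_{r,x}|^2,$$
with a corresponding $BMO$ bound for the frame. Let $\mathcal M$ denote the Hardy–Littlewood maximal operator.

**Theorem 1.4.** *There are $\varepsilon>0$ and $C$, depending only on $m,d$, such that every $\Pi\in W^{1,2}(B,G)$ with $[\Pi]_{BMO}<\varepsilon$ has:*

1. *a frame with $[P]_{BMO}\le C[\Pi]_{BMO}$ and $|\mathrm dP|\le C\mathcal M(1_B|\omega_\Pi|)$ a.e.;*
2. *a Coulomb frame with $\|\mathrm dP\|_{L^2}\le C\|\omega_\Pi\|_{L^2}$ and, if $\|\omega_\Pi\|_M<\infty$, a Coulomb frame satisfying (1.2).*

*However, there are $c(m)>0$ and smooth maps $u_k:\overline B\to S^2$, converging uniformly to a constant, such that every Coulomb frame of $u_k^*\mathrm TS^2$ has $[P]_{BMO}\ge c(m)$.*

For a closed $C^2$ submanifold $\mathcal N$ we have $[\Pi]_{BMO}\le C(\mathcal N)[u]_{BMO}$, so this also covers smallness of $[u]_{BMO}$.

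## 2. Proof of Theorem 1.1

We write $E(\phi)=\int|\mathrm d\phi|^2$, and $\operatorname{avg}$ for a mean value. We use the following standard facts on energy minimisers from domains of $\mathbb R^{m+1}$ into $G$; see [SU1], [L] and [Si, Chapters 2–3]. The constants are uniform over $C^\infty$-compact families of domain metrics.

**(M1)** The quantity $r^{1-m}\int_{B_r(z)}|\nabla V|^2$ is nondecreasing in $r$ up to a bounded factor. Minimisers of locally bounded energy, for smoothly converging metrics, subconverge strongly in $W^{1,2}_{loc}$ to a minimiser.

**(M2)** Let $V$ be a minimiser on $B_1^{m+1}$ of energy at most $K$. If $\alpha^2=\operatorname{avg}|V-\overline V|^2$ is small in terms of $K$, then $V$ is smooth on $B^{m+1}_{1/4}$, with $|\nabla V|\le C\alpha$ there.

**(M3)** Tangent maps are *cones*, meaning $0$-homogeneous Euclidean minimisers. The density of a cone at $v$ is at most its density at $0$, and equality implies invariance under translation by $v$. Call a nonconstant cone a *monopole* if it is invariant along an $(m-2)$-dimensional subspace. The singular points of a minimiser at which no tangent map is a monopole form an $\mathcal H^{m-2}$-null set.

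Up to rotation, a monopole is $\phi(v'/|v'|)$, where $v=(v',v'')\in\mathbb R^3\times\mathbb R^{m-2}$ and $\phi:S^2\to G$ is smooth and harmonic. For $k\ge3$, integrating first in $v'$ gives
$$\int_{B_1^k}|\mathrm d(\phi(v'/|v'|))|^2=b_kE(\phi).\tag{2.1}$$
Hence the *link* of the monopole, its restriction to $S^m$, has energy $c_mE(\phi)$, where $c_m=(m-1)b_{m+1}=\frac12|S^{m-2}|$.

We also use two topological facts. A $W^{1,2}$ map from a bounded convex domain into a closed manifold lifts to the universal cover [BC]. Maps of class $W^{1,2}$ on $S^2$ are strong limits of smooth maps, and have homotopy classes which are stable under strong convergence [SU2, BN]. Since $\pi_2(\mathrm{SO}(d))=0$, it follows that

**(T)** a map in $W^{1,2}(S^2,G)$ which has a frame is null-homotopic.

**Lemma 2.1.** *Let $\Lambda<\infty$. Every nonconstant harmonic map $\phi:S^2\to G$ has $E(\phi)\ge\Lambda$. Equality is attained, and only by maps which are not null-homotopic.*

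This classical computation is recalled in the Appendix. We fix a map $\phi_0$ attaining equality. The next lemma describes Kato's parallel transport, which is transport for the connection $\mathrm d+\omega$ studied in [AS].

**Lemma 2.2.** *Let $H(x,t)\in G$ be smooth. Let $P$ solve $\partial_tP=[\partial_tH,H]P$, where $P(\cdot,1)$ is a smooth frame for $H(\cdot,1)$. Then $P(\cdot,t)$ is a frame for $H(\cdot,t)$, and*
$$|\partial_tP|=|\partial_tH|,\qquad|\partial_tA|\le2|\partial_tH|\,|\mathrm d_xH|.$$

*Proof.* The matrix $K=[\partial_tH,H]$ is skew, maps the image and kernel of $H$ into each other, and satisfies $[K,H]=\partial_tH$ and $|K|=|\partial_tH|$. So $P$ stays orthogonal, $P^THP=\Pi_0$, and $\theta_t=P^T\partial_tP$ has zero diagonal blocks. With $\theta_i=P^T\partial_iP$ we have $\partial_t\theta_i-\partial_i\theta_t+[\theta_t,\theta_i]=0$. The block-diagonal part reads $\partial_tA_i=-[\theta_t,\theta_i-A_i]$, and $|\theta_i-A_i|=|\partial_iH|$. ∎

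Until the end of Lemma 2.6 we assume that $\Lambda<\infty$ and $\|\mathrm d\Pi\|_M\le\varepsilon_*$. Write $z=(x,y)\in\mathbb R^m\times(0,\infty)$, and let $g=y^{-2}|\mathrm dz|^2$ be the hyperbolic metric. Its Dirichlet energy is $\int y^{1-m}|\nabla U|^2\,\mathrm dz$. Unmarked norms, balls and integrals are Euclidean. Set
$$T_R(x_0)=D_R(x_0)\times(0,\min\{R,1\}),\qquad \Gamma_\gamma=\{0<y<\gamma(1-|x|)\}.$$
Both sets are convex.

**Lemma 2.3.** *There is $U\in W^{1,2}(B\times(0,1),G)$, locally minimising for $g$ and with trace $\Pi$ on $y=0$, such that for $x_0\in B$, $R>0$ and $0<t\le1$,*
$$\int_{T_R(x_0)}\Big(\frac{|\nabla U|^2}R+\frac{|\partial_yU|^2}y\Big)\le CR^{m-2},\qquad\int_{B\times(0,t)}|\nabla U|^2\le Ct.\tag{2.2}$$
*For $z\in\Gamma_{1/2}$, the oscillation $\alpha(z)^2=\operatorname{avg}_{B_{y/2}(z)}|U-\overline U|^2$ satisfies*
$$\operatorname{avg}_{B_{y/8}(z)}|\nabla U|^2\le C\frac{\alpha(z)^2}{y^2},\qquad\int_{\Gamma_{1/2}\cap T_R(x_0)}\frac{\alpha^3}{y^3}\le CR^{m-2}.\tag{2.3}$$

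*Proof.* For small $\delta>0$, let $V=U_\delta$ minimise the $g$-energy on $\Omega=B\times(\delta,1)$ among maps with trace $\Pi$ on $y=\delta$. The rest of the boundary is free. For a smooth vector field $X$ put
$$S(X)=|\mathrm dV|_g^2\operatorname{div}_gX-2\sum_i\langle \mathrm dV(\nabla^g_{\epsilon_i}X),\mathrm dV(\epsilon_i)\rangle,$$
where $\epsilon_i$ is a $g$-orthonormal basis.

Suppose that, near $y=\delta$, $X$ is a nonnegative multiple of a smooth field $Y=(Y^x,Y^y)$ with $Y^y<0$. Suppose also that $X$ is either everywhere a nonnegative multiple of $-\partial_y$, or zero near the top and sides of $\Omega$. Then
$$\int_\Omega S(X)\,\mathrm{dvol}_g\le\delta^{1-m}\int_{B\times\{\delta\}}\Big(1+\frac{|Y^x|^2}{|Y^y|^2}\Big)|X^y|\,|\mathrm d\Pi|^2.\tag{2.4}$$
To see this, extend $V$ below $y=\delta$ to be constant along $Y$, and let $F_s$ be the flow of $X$. For small $s>0$ the map $V\circ F_s$ is a competitor. Its energy is that of $V$ on $F_s(\Omega)$ for the metric $F_{-s}^*g$. The part inside $\Omega$ is at most $E_g(V)-s\int_\Omega S(X)\,\mathrm{dvol}_g+O(s^2)$. The rest lies in a layer of thickness $s|X^y|+O(s^2)$, in which $\partial_yV=-\mathrm d_xV(Y^x)/Y^y$. Minimality gives (2.4).

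For $X=-y^{m-1}\psi\,\partial_y$ with $\psi>0$, inequality (2.4) becomes
$$\int_\Omega\Big[-\psi_y|\nabla_xV|^2+\Big(\psi_y+\frac{2(m-1)\psi}y\Big)|V_y|^2+2V_y\cdot \mathrm d_xV(\nabla_x\psi)\Big]\le\int_B\psi(x,\delta)|\mathrm d\Pi|^2.$$
If $\psi=(y+t)^{-1}$, the integrand on the left is at least $(y+t)^{-2}|\nabla V|^2$. This gives the second estimate of (2.2) for $V$.

Next take $\psi=(|\xi|^2+\tilde y^2)^{(1-m)/2}$, where $\xi=x-x_0$ and $\tilde y=y+R$. Since
$$2|\xi||V_y||\nabla_xV|\le\tfrac23\tilde y|\nabla_xV|^2+\tfrac32\tilde y^{-1}|\xi|^2|V_y|^2,$$
the integrand is at least
$$(m-1)\psi\Big(\frac{\tilde y\,|\nabla_xV|^2}{3(|\xi|^2+\tilde y^2)}+\frac{|V_y|^2}{2y}\Big).$$
The boundary integral is at most $C/R$, by the Morrey bound on dyadic annuli. This gives the first estimate of (2.2) for $V$.

Both estimates persist if we now set $U_\delta(x,y)=\Pi(x)$ for $y<\delta$. Let $U$ be a weak limit along a sequence $\delta\to0$. It has trace $\Pi$, satisfies (2.2), and is locally minimising by (M1). By (M1) and the second estimate of (2.2), the convergence is strong in $W^{1,2}(B_r\times(0,r))$ for every $r<1$.

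By (2.2) the energy of $U$ on $B_{y/2}(z)$ is at most $Cy^{m-1}$. This gives the first estimate of (2.3) when $\alpha(z)$ is not small, and (M2) gives it otherwise.

For the second estimate, let $q=2m/(m+2)$ and $\mu=\mathcal M(1_{D_{2R}(x_0)}|\mathrm d\Pi|^q)^{1/q}$. Regard $\Pi$ as independent of $y$. The Sobolev–Poincaré inequality gives
$$\alpha(z)^3\le C\operatorname{avg}_{B_{y/2}(z)}|U-\Pi|^2+C\min\{1,y\mu(x)\}^3.$$
Divide by $y^3$ and integrate. By Fubini's theorem and Hardy's inequality, the first term contributes at most
$$C\int_{T_{2R}(x_0)}y^{-3}|U-\Pi|^2\le C\int_{T_{2R}(x_0)}y^{-1}|\partial_yU|^2 .$$
Since $q<2$, the second contributes at most $C\int\mu^2\le C\int_{D_{2R}(x_0)}|\mathrm d\Pi|^2$. Both are bounded by $CR^{m-2}$. ∎

Fix such an extension $U$ for each $\Pi$. Given $p=(x_0,h)$, let $(\rho,\sigma)\in(0,\infty)\times S^m$ be hyperbolic polar coordinates about $p$, and put
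$$\Phi_p(\rho)=\int_{S^m}\big(|\mathrm d_\sigma U|^2-\sinh^2\!\rho\,|\partial_\rho U|^2\big)\mathrm d\sigma,\qquad w(x)=\frac{2h}{h^2+|x-x_0|^2}.$$
The visual map $\mathbb R^m\to S^m$ from $p$ is an inverse stereographic projection with conformal factor $w$.

**Lemma 2.4.** *Let $R=(1-|x_0|)/8$ and suppose that $L=\log(R/h)\ge4$. Then on $(0,L/2)$,*
$$\Phi_p'=2(m-1)\sinh\rho\cosh\rho\int_{S^m}|\partial_\rho U|^2,\qquad\Phi_p\le\int_Bw^{m-2}|\mathrm d\Pi|^2+CL^{-2/3}.\tag{2.5}$$
*Moreover,*
$$\int_Bw^{m-2}|\mathrm d\Pi|^2\le\frac{c_m}{b_m}\|\mathrm d\Pi\|_M^2.\tag{2.6}$$

*Proof.* Let $X_0=\sinh^{2-m}\!\rho\;\partial_\rho$. The Hessian of $\rho$ is $\coth\rho\,(g-\mathrm d\rho^2)$, so for $\eta=\eta(\rho)$,
$$S(\eta X_0)\,\mathrm{dvol}_g=\Big[\eta'\big(|\mathrm d_\sigma V|^2-\sinh^2\!\rho\,|\partial_\rho V|^2\big)+2(m-1)\eta\sinh\rho\cosh\rho\,|\partial_\rho V|^2\Big]\mathrm d\rho\,\mathrm d\sigma.$$
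Taking $\eta$ compactly supported, stationarity of $U$ gives the formula for $\Phi_p'$.

Now let $\eta$ increase from $0$ to $1$, with $\eta'$ compactly supported in $(0,L/2)$. Put $\ell=|z-(x_0,0)|$. Choose a cutoff $\chi$ with $\chi=1$ for $\ell\le\sqrt{hR}$, $\chi=0$ for $\ell\ge R$, and $|\nabla\chi|\le C/(L\ell)$. Then $\chi=1$ on $\{\rho\le L/2\}$. We apply (2.4) to $X=\chi\eta X_0$ and $Y=\partial_\rho$. Here
$$y\cosh\rho=\frac{\ell^2+h^2}{2h},\qquad\partial_\rho=\frac{\big(2y(x-x_0),\ y^2-h^2-|x-x_0|^2\big)}{2h\sinh\rho},\qquad|\partial_\rho|=y .$$
So the right-hand side of (2.4) tends to $\int_B\chi w^{m-2}|\mathrm d\Pi|^2$ as $\delta\to0$. We drop the nonnegative term on the left and use the strong convergence of $U_\delta$ to obtain
$$\int\eta'\Phi_p\,\mathrm d\rho\le\int_Bw^{m-2}|\mathrm d\Pi|^2+\frac CL\int_{\sqrt{hR}<\ell<R}\Big(\frac h{\ell^2}\Big)^{m-2}\frac{|\nabla U|^2}\ell .$$

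If $m\ge3$, the shell $r<\ell<2r$ contributes at most $C(h/r)^{m-2}$ to the last integral, by (2.2). That integral is therefore bounded. If $m=2$, let $\Sigma=\{\frac12\sqrt{hR}<\ell<2R\}\subset\Gamma_{1/2}$. By (2.3) and Fubini's theorem the integral is at most
$$C\int_\Sigma\frac{\alpha^2}{y^2\ell}\le C\Big(\int_\Sigma\frac{\alpha^3}{y^3}\Big)^{2/3}\Big(\int_\Sigma\ell^{-3}\Big)^{1/3}\le CL^{1/3}.$$
This proves (2.5).

Inequality (2.6) is trivial for $m=2$. If $k=m-2\ge1$, we use that $w$ is a decreasing function of $r=|x-x_0|$. The layer-cake formula bounds the left-hand side of (2.6) by $\|\mathrm d\Pi\|_M^2$ times
$$\int_0^\infty w^k\,\mathrm d(r^k)=\frac1{|B_1^k|}\int_{\mathbb R^k}w^k=\frac{|S^k|}{|B_1^k|}=\frac{c_m}{b_m}.\qquad∎$$

For $p=(x_0,h)\in\Gamma_{1/2}$ and $0<s\le\frac14$, define $U_{p,s}(v)=U(p+shv)$ on $B_2^{m+1}$. This map minimises energy for the metric $(1+sv_{m+1})^{-2}|\mathrm dv|^2$. Its energy is uniformly bounded, by (2.2) and (M1).

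Call a class $\mathcal P$ of maps $\Pi$ *monopole-free* if there is $\gamma\in(0,\frac12]$ with the following property: no monopole is a $W^{1,2}_{loc}$ limit of maps $(U_j)_{p_j,s_j}$ with $\Pi_j\in\mathcal P$, $p_j\in\Gamma_\gamma$ and $s_j\to0$.

**Lemma 2.5.** *The following classes are monopole-free:*

*(a) for fixed $\varepsilon<\varepsilon_*$, the maps with $\|\mathrm d\Pi\|_M\le\varepsilon$;*

*(b) for $m\ge3$, the maps with $\|\mathrm d\Pi\|_M\le\varepsilon_*$ which have a frame on $B$.*

*Proof.* If $(U_j)_{p_j,s_j}$ tends to a monopole, then the mean of $\Phi_{p_j}$ over $(s_j/2,s_j)$ tends to the energy of its link. This is at least $c_m\Lambda$ by Lemma 2.1. Since $L\ge\log(1/(8\gamma))$ on $\Gamma_\gamma$, Lemma 2.4 proves (a).

Suppose that (b) fails. Then a monopole arises for each $\gamma=1/j$, and by Lemma 2.4 the energies of their links tend to $c_m\Lambda$. By (M1) these monopoles subconverge to a monopole $V_0$. A diagonal choice gives $(U_j)_{p_j,s_j}\to V_0$ with $s_j\to0$ and $L_j\to\infty$. Lemma 2.4 now yields
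$$\sup_{[s_j,L_j/2)}|\Phi_{p_j}-c_m\Lambda|\to0,\qquad\int_{s_j}^{L_j/2}\sinh\rho\cosh\rho\int_{S^m}|\partial_\rho U_j|^2\,\mathrm d\sigma\,\mathrm d\rho\to0.\tag{2.7}$$

Let $\mathcal C$ be the set of those links of cones which have energy $c_m\Lambda$. It is compact in $W^{1,2}(S^m)$ by (M1). The links of monopoles form a closed subset $\mathcal C_1$.

**Claim:** *$\mathcal C_1$ is also open in $\mathcal C$.*

Suppose that cones $V_k$ with links in $\mathcal C\setminus\mathcal C_1$ converge to a monopole $\phi(v'/|v'|)$. Then $E(\phi)=\Lambda$. If $V_k$ had a monopole as a tangent map at some point, its density there would be at least its density at $0$. By (M3), $V_k$ would then equal that tangent map, which is excluded. Hence $\mathcal H^{m-2}(\operatorname{sing}V_k)=0$, and almost every plane $\mathbb R^3\times\{v''\}$ misses all these singular sets. On almost every sphere $\{|v'|=r\}\times\{v''\}$ the $V_k$ are therefore null-homotopic, and a subsequence converges to $\phi$ in $W^{1,2}$. This contradicts Lemma 2.1 and proves the Claim.

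Take any $\rho_j\in[s_j,1]$. By (2.2) and (M1), the maps $v\mapsto U_j(\exp_{p_j}(\rho_jv))$ subconverge strongly in $W^{1,2}_{loc}(B_2^{m+1})$ to a minimiser. Their radial derivatives tend to zero in $L^2$. On $|v|\le s_j/\rho_j$ this follows from the convergence to $V_0$, and elsewhere from (2.7). The limit is thus its own tangent map, and by (2.7) its link lies in $\mathcal C$.

Taking traces, we see that the continuous curves $[s_j,1]\ni\rho\mapsto U_j(\rho,\cdot)\in L^2(S^m)$ approach $\mathcal C$ uniformly. They start near $\mathcal C_1$, which by the Claim has positive $L^2$ distance from $\mathcal C\setminus\mathcal C_1$. So, along a subsequence, $U_j(1,\cdot)\to\Psi\in\mathcal C_1$. By (2.7), $U_j(\rho,\cdot)\to\Psi$ for every fixed $\rho>0$.

Translate and dilate so that $p_j=(0,1)$. The domains of the $\Pi_j$ then exhaust $\mathbb R^m$, and by (2.2) the $U_j$ are bounded in $W^{1,2}$ on bounded subsets of the half-space. Hence their traces $\Pi_j$ converge in $L^2_{loc}$ to $\Psi$, where we identify $\mathbb R^m$ with a punctured $S^m$ by the visual map. By (2.6),
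$$\int w^{m-2}|\mathrm d\Pi_j|^2\le c_m\Lambda=E(\Psi),$$
so the convergence is strong in $W^{1,2}_{loc}$.

Write $\Psi=\phi(\sigma'/|\sigma'|)$, with $E(\phi)=\Lambda$. As $m\ge3$, almost every two-sphere $\{\sigma''=\text{const}\}\subset S^m$ misses the puncture. On almost every such sphere each $\Pi_j$ has a frame, and a subsequence converges to $\phi$ in $W^{1,2}$. This contradicts (T) and Lemma 2.1. ∎

**Lemma 2.6.** *Let $\mathcal P$ be monopole-free. There is $C=C(\mathcal P)$ such that, for $x_0\in B$ and $0<R\le2$, every $\Pi\in\mathcal P$ has a frame on $D_R(x_0)$ of energy at most $CR^{m-2}$.*

*Proof.* We first bound $\nabla U$ in $L^3$ by an iterated covering; compare the higher integrability results of [CN]. Let $\mathcal F$ be the closure in $W^{1,2}_{loc}(B_2^{m+1})\times[0,\frac14]$ of the pairs $(U_{p,s},s)$ with $\Pi\in\mathcal P$ and $B_{2sh}(p)\subset\Gamma_\gamma$. It is compact by (M1). For $|v|\le1$ and $r\le\frac14$ it is preserved by
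$$(V,s)\mapsto\big(V(v+r\,\cdot),\ rs/(1+sv_{m+1})\big).$$
So if $(V,s)\in\mathcal F$, the tangent maps of $V$ at points of $\overline B{}_1^{m+1}$ belong to $\mathcal F$ with parameter $0$, and are not monopoles.

By (M3) the singular set of $V$ in $\overline B{}_1^{m+1}$ is $\mathcal H^{m-2}$-null. Cover it by finitely many open balls $B_{r_i}(v_i)$ with $|v_i|\le1$, $r_i\le\frac14$ and $\sum r_i^{m-2}\le\frac12$. (For $m=2$ no balls are needed.) By (M2), all members of $\mathcal F$ near $(V,s)$ obey a common gradient bound on the rest of $\overline B{}_1^{m+1}$. By compactness there is one constant $C_0$ such that every member of $\mathcal F$ has such a cover with $|\nabla V|\le C_0$ outside it.

Repeat this in each rescaled ball. The radii of the $k$-th generation satisfy $\sum r^{m-2}\le2^{-k}$, so
$$\int_{B_1^{m+1}}|\nabla V|^3\le C_0^3\,|B_1^{m+1}|\sum_{k\ge0}2^{-k}.$$

For $z\in\Gamma_{\gamma/2}$ we have $B_{y/2}(z)\subset\Gamma_\gamma$. Using the last bound when $\alpha(z)$ is not small, and (M2) otherwise, we get $\operatorname{avg}_{B_{y/8}(z)}|\nabla U|^3\le C\alpha(z)^3y^{-3}$. Put $\Gamma=\Gamma_{\gamma/4}\cap T_R(x_0)$ and $f=1_\Gamma|\nabla U|^2$. Then
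$$\int f^{3/2}\le CR^{m-2},\qquad\int_{B_r(z)}f\le Cr^{m-1}\quad(z\in\Gamma,\ r>0).\tag{2.8}$$
The first estimate follows from (2.3) and Fubini's theorem, and the second from (2.2) and (M1). We have also shown that the relatively closed singular set $Z$ of $U$ in $\Gamma$ is $\mathcal H^{m-2}$-null.

We next choose a point from which to transport. The set $D=D_R(x_0)$ contains a ball $B_{R/2}(x_1)$, and so $Q=B_{R/4}(x_1)\times(\gamma R/32,\gamma R/16)$ lies in $\Gamma$. For $a\in Q$ and $x\in D$ put
$$I_a(x)=R\int_0^1f\big((1-t)(x,0)+ta\big)\,\mathrm dt.$$
For $t>0$ the segment lies in $\Gamma$, by convexity. Write $I_a(x)^2$ as an integral over $t,t'$, and let $z,z'$ be the corresponding points. For fixed $a_{m+1}$, the map $(x,a_1,\dots,a_m,t,t')\mapsto(z,z')$ is injective where $t\ne t'$. Its Jacobian is
$$a_{m+1}^2|t-t'|^m\ge cR^{2-m}|z-z'|^m.$$
Therefore
$$\operatorname{avg}_{a\in Q}\int_DI_a^2\le C\iint\frac{f(z)f(z')}{|z-z'|^m}\,\mathrm dz'\,\mathrm dz.$$
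Following Hedberg [Hed], split the inner integral at $|z-z'|=r$. For $z\in\Gamma$, (2.8) gives
$$\int f(z')|z-z'|^{-m}\,\mathrm dz'\le C\inf_{r>0}\big(r\mathcal Mf(z)+r^{-1}\big)\le C\,\mathcal Mf(z)^{1/2}.$$
The double integral is thus at most $C\int(\mathcal Mf)^{3/2}\le CR^{m-2}$. Fix $a\in Q\setminus Z$ with $\int_DI_a^2\le CR^{m-2}$.

Let $H(x,t)=U((1-t)(x,0)+ta)$ and $\tau>0$. The points $x$ whose segment meets $Z$ for some $t\in[\tau,1]$ form a relatively closed subset of $D$. This subset is $\mathcal H^{m-2}$-null, because projection from $a$ is Lipschitz on the relevant part of $Z$. Off this subset, apply Lemma 2.2 starting from a constant frame at $t=1$. We obtain a smooth frame $P_\tau$ for $H(\cdot,\tau)$ with $|A_\tau|\le CI_a$.

By the second estimate in (2.2), $\mathrm d_xH(\cdot,\tau)$ is bounded in $L^2(D)$ along some sequence $\tau\to0$. Closed $\mathcal H^{m-1}$-null sets are removable for $W^{1,2}$, so by (1.1) these $P_\tau$ are bounded in $W^{1,2}(D)$. Since $H(\cdot,\tau)\to\Pi$ in $L^2(D)$, a weak limit $P$ is a frame for $\Pi$, and $A_\tau\rightharpoonup A$. Hence $|A|\le CI_a$, and (1.1) completes the proof. ∎

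To pass to Coulomb frames we minimise energy, as in [Hé, Lemma 4.1.3]. The Morrey bound adapts an argument of Hardt–Kinderlehrer–Lin [HKL]. It uses the following consequence of the Hardt–Lin projection [HL, §6]. Let $\mathcal Y$ be a closed simply connected submanifold of a Euclidean space, and let $v$ be a $W^{1,2}$ map into its convex hull. Then there is a $W^{1,2}$ map $\hat v$ into $\mathcal Y$ with
$$\hat v=v\ \text{ a.e. on }\{v\in\mathcal Y\},\qquad\int_{\{v\notin\mathcal Y\}}|\mathrm d\hat v|^2\le C(\mathcal Y)\int_{\{v\notin\mathcal Y\}}|\mathrm dv|^2.$$

**Lemma 2.7.** *Let $\Pi\in W^{1,2}(B,G)$ have a frame. Then it has a frame of least energy, which is Coulomb. If, for all $x\in B$ and $r\le2$, it has a frame on $D_r(x)$ of energy at most $Kr^{m-2}$, then every frame of least energy satisfies $\|\mathrm dP\|_M^2\le C(m,d)(1+K)$.*

*Proof.* A minimiser $P$ exists by the direct method. By (1.1) it minimises the $L^2$ norm of each of the two blocks of $A$ separately. Consider one block, of size $k\ge2$, and still call it $A$. Varying the corresponding columns by $e^{t\zeta}$ gives
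$$\int_B\langle A,\mathrm d\zeta\rangle=0\qquad\text{for all }\zeta\in C^\infty(\overline B,\mathfrak{so}(k)).\tag{2.9}$$
Thus $P$ is Coulomb.

Let $r\le\frac12$, and let $P'$ be the given frame on $D_r=D_r(x)$. In our block the two frames differ by some $O\in W^{1,2}(D_r,\mathrm O(k))$, and $A=O^TA'O+O^T\mathrm dO$. Changing the sign of a column of $P'$ if necessary, we may assume that $\det O=1$.

Suppose that $k\ge3$, and lift $O$ to a map $\tilde O$ into $\mathrm{Spin}(k)$. For $r/2\le s<t\le r$ take $\zeta\in C_c^\infty(B_t(x),[0,1])$ with $\zeta=1$ on $B_s(x)$ and $|\mathrm d\zeta|\le2/(t-s)$. The Hardt–Lin projection of $(1-\zeta)\tilde O+\zeta\cdot1$ gives a competitor equal to $P'$ on $D_s$ and to $P$ outside $D_t$. Hence
$$\int_{D_t}|A|^2\le CKr^{m-2}+C\int_{D_t\setminus D_s}\big(|A|^2+(t-s)^{-2}\big).$$
Choosing the best of $N$ equal subintervals of $(r/2,r)$, we get
$$\int_{D_{r/2}}|A|^2\le\frac CN\int_{D_r}|A|^2+C_N(1+K)r^{m-2}.$$

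Suppose that $k=2$. As scalar forms, $A=A'+\mathrm d\vartheta$ with $\vartheta\in W^{1,2}(D_r)$. Let $\vartheta_1$ be harmonic in $D_r$, equal to $\vartheta$ on $B\cap\partial B_r(x)$, with zero Neumann data on $\partial B\cap B_r(x)$. By density we may test (2.9) with $\vartheta-\vartheta_1$, extended by zero. This gives $\|\mathrm d(\vartheta-\vartheta_1)\|_{L^2}\le\|A'\|_{L^2}$. The gradient estimate for $\vartheta_1$ then gives, for $\tau\le\frac12$,
$$\int_{D_{\tau r}}|A|^2\le C\tau^m\int_{D_r}|A|^2+CKr^{m-2}.$$

In both cases $e(r)=r^{2-m}\int_{D_r}|A|^2$ satisfies $e(\tau r)\le\frac12e(r)+C(1+K)$ for some fixed $\tau$. Since $\int_B|A|^2\le 2^{m-2}K$, iteration finishes the proof. ∎

*Proof of Theorem 1.1.* By [AS] we need only prove (1.2) when $\|\omega_\Pi\|_M\ge\varepsilon_0$. It is then enough to verify the hypothesis of Lemma 2.7 with $K\le C(1+\|\omega_\Pi\|_M^2)$.

Let $\Lambda<\infty$. Lemmas 2.5(a) and 2.6 show that every $\varepsilon<\varepsilon_*$ is admissible. In particular, every $\Pi$ with $\|\omega_\Pi\|_M<\varepsilon_*$ has a frame. If $m\ge3$, all these maps lie in the single class of Lemma 2.5(b). A second application of Lemma 2.6 shows that $\varepsilon_*$ is admissible.

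For sharpness when $m\ge3$, take $\Pi(x)=\phi_0(x'/|x'|)$, where $x=(x',x'')\in\mathbb R^3\times\mathbb R^{m-3}$ and $\phi_0$ is the map in the Appendix. Then $|\mathrm d\Pi|^2=\Lambda/(4\pi|x'|^2)$. Its integral over a ball of given radius is largest when the centre has $x'=0$, so $\|\mathrm d\Pi\|_M^2=b_m\Lambda$ by (2.1). A frame would restrict to a frame for $\phi_0$ on almost every sphere $\{|x'|=r\}\times\{x''\}$ in $B$. This contradicts (T).

For sharpness when $m=2$, view $\phi_0$ as a map on $\mathbb R^2\cup\{\infty\}$. Its energy on each disc $B_\lambda$ is less than $\Lambda$. If $\varepsilon_*$ were admissible, $\phi_0$ would have frames $P_\lambda$ on $B_\lambda$ of bounded energy as $\lambda\to\infty$. By the Courant–Lebesgue lemma, the oscillation of $P_\lambda$ on some circle $\partial B_r$ with $\sqrt\lambda<r<\lambda$ tends to zero. Fix a smooth frame $P'$ near $\infty$. For large $\lambda$ the loop $P'^TP_\lambda$ in $\mathrm O(n)\times\mathrm O(d-n)$ has small image, so it extends in $W^{1,2}$ over the outside of the circle. This gives a frame for $\phi_0$ on $S^2$, again contradicting (T).

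Finally let $\Lambda=\infty$. Replacing $\Pi$ by $\mathrm{Id}-\Pi$ if necessary, we may assume that $n=1$. By lifting, $\Pi=\nu\otimes\nu$ with $\nu\in W^{1,2}(B,S^{d-1})$. If $d=2$, use the frame $(\nu,\nu^\perp)$. If $d\ge4$, then for a.e. $a\in S^{d-1}$ the map $\nu$ avoids $a$ on almost every coordinate line. The reflection
$$\mathrm{Id}-2\,\frac{(\nu-a)\otimes(\nu-a)}{|\nu-a|^2}$$
sends $a$ to $\nu$, and its gradient is at most $C|\mathrm d\nu|/|\nu-a|$. Since $d-1\ge3$, the function $|\nu-a|^{-2}$ is integrable in $a$. Averaging over $a$ therefore gives a frame on each $D_r(x)$ with energy at most $C\int_{D_r(x)}|\mathrm d\Pi|^2$. ∎

## 3. Proof of Theorem 1.4

We mollify and project, as in [SU2, BN], and then transport in the mollification parameter.

*Proof of parts 1 and 2.* Put $\beta=[\Pi]_{BMO}$ and $\mu=\mathcal M(1_B|\mathrm d\Pi|)$. Extend $\Pi$ to $B_3$ by $\Pi(x)=\Pi(x/|x|^2)$ for $|x|>1$. The folding map is Lipschitz, at most two-to-one, and has Jacobian bounded below in absolute value. By Jones's theorem [J], $\Pi|_B$ is the restriction of a function on $\mathbb R^m$ with $BMO$ seminorm at most $C\beta$. Hence $[\Pi]_{BMO(B_3)}\le C\beta$.

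Let $\varphi$ be a radial mollifier supported in $B$. For $x\in B_2$ and $0<t\le1$ set
$$v=\varphi_t*\Pi,\qquad W=-(x\varphi)_t*\Pi,\qquad\text{so that}\quad\partial_tv=\operatorname{div}_xW.$$
Write $\nabla=\nabla_{x,t}$. The kernels defining $W$ and $t\nabla v$ have mean zero. Thus
$$\operatorname{dist}(v,G)+|W|+t|\nabla v|\le C\beta,\qquad\text{and}\qquad|\nabla v|\le C\mu\ \text{ for }x\in B.$$
For $B_r(x_0)\subset B$, Plancherel's theorem applied to $(\Pi-\overline\Pi_{3r,x_0})1_{B_{3r}(x_0)}$ gives
$$\int_0^r\!\!\int_{B_{2r}(x_0)}\big(t^{-1}|W|^2+t|\nabla v|^2\big)\le C\beta^2r^m.\tag{3.1}$$

For small $\beta$, let $H$ be the nearest-point projection of $v$ to $G$. The map $H(\cdot,1)$ has small image, so a local section of $\mathrm O(d)\to G$ gives it a frame with gradient at most $C|\nabla v(\cdot,1)|$. Transport this frame by Lemma 2.2. Then
$$|A(x,t)|\le C|\nabla v(x,1)|+C\int_t^1|\nabla v(x,s)|^2\,\mathrm ds .$$
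In particular $t|\nabla P|\le C\beta$. Since $\int_0^\infty\min\{\beta/s,\mu\}^2\,\mathrm ds=2\beta\mu$, we also have $|\mathrm d_xP|\le C\mu$ on $B$. So, along a sequence $t\to0$, $P(\cdot,t)$ converges weakly in $W^{1,2}(B)$ to a frame for $\Pi$ with the required gradient bound.

For the $BMO$ bound, fix $B_r(x_0)\subset B$. For $t\le r$ we have
$$|A(x,t)|\le C\beta/r+C\beta\int_t^r|\nabla v(x,s)|\,\frac{\mathrm ds}s .$$
Hardy's inequality and (3.1) give
$$\int_0^r\!\!\int_{B_{2r}(x_0)}t\,|\mathrm d_xP|^2\le C\beta^2r^m.\tag{3.2}$$
Let $P_*=P(x_0,r)$. Then $|P-P_*|\le C\beta(1+\log(r/t))$ on $B_{2r}(x_0)\times(0,r]$. Take a cutoff $\chi\in C_c^\infty(B_{2r}(x_0))$ with $\chi=1$ on $B_r(x_0)$ and $|\mathrm d\chi|\le C/r$. The derivative $\partial_tP$ is linear in $\partial_tv=\operatorname{div}_xW$, with coefficients smooth in $(v,P)$. Integrating by parts in $x$,
$$\Big|\frac{\mathrm d}{\mathrm dt}\int\chi|P-P_*|^2\Big|\le C\int_{B_{2r}(x_0)}|W|\Big(\frac{|P-P_*|}r+|\mathrm d_xP|+|\mathrm d_xv|\Big).$$
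By the logarithmic bound, (3.1), (3.2) and the Cauchy–Schwarz inequality, the integral of the right-hand side over $(0,r)$ is at most $C\beta^2r^m$. Hence $\int_{B_r(x_0)}|P(\cdot,t)-P_*|^2\le C\beta^2r^m$ for all $t\le r$. Letting $t\to0$ proves part 1.

The maximal operator is bounded on $L^2$ and on $M^{2,m-2}$ [CF]. Part 2 therefore follows from part 1 and Lemma 2.7, together with [AS] for (1.2) when $\|\omega_\Pi\|_M<\varepsilon_0$. ∎

*Proof of the last assertion.* Let $a=1/k$ and $\psi=k^3|x|^2$, and put
$$u_k=(\sin a\cos\psi,\ \sin a\sin\psi,\ \cos a).$$
The vectors $f_1=(\cos a\cos\psi,\cos a\sin\psi,-\sin a)$ and $f_2=(-\sin\psi,\cos\psi,0)$ form a tangent frame, with $f_2\cdot \mathrm df_1=\cos a\,\mathrm d\psi$. Up to the sign of $e_2$, every tangent frame has the form
$$e_1+ie_2=e^{i(\vartheta+\psi)}(f_1+if_2)=e^{i\vartheta}(1,i,0)+O(a),\qquad\vartheta\in W^{1,2}(B).$$
Then $e_2\cdot \mathrm de_1=-\mathrm d\vartheta-(1-\cos a)\,\mathrm d\psi$. For a Coulomb frame, $\Delta\vartheta$ is therefore the constant $-2mk^3(1-\cos a)$, which tends to $-\infty$.

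By the divergence theorem on $B_{1/4}$,
$$N_k=\max_{|x|\le1/2}\big(\tfrac12-|x|\big)|\mathrm d\vartheta(x)|\to\infty.$$
Let $x_k$ attain this maximum, and put $\lambda_k=|\mathrm d\vartheta(x_k)|$. On $B_{N_k/2}$, the functions $\vartheta(x_k+x/\lambda_k)-\vartheta(x_k)$ have harmonic gradients which are bounded by $2$ and have length $1$ at the origin. By Liouville's theorem, every subsequence has a further subsequence converging locally smoothly to a linear function of unit slope. Hence
$$\liminf_{k\to\infty}\,[e^{i\vartheta}]_{BMO}\ge[e^{ix_1}]_{BMO}>0,$$
whichever Coulomb frames were chosen. Discarding finitely many $k$ completes the proof. ∎

## Appendix A. Proof of Lemma 2.1

A nonconstant harmonic sphere is a branched minimal immersion, and its energy is twice its area. If the target has sectional curvature at most $K_0$, the Gauss equation and the Gauss–Bonnet theorem give $E(\phi)\ge8\pi/K_0$. Equality forces $\phi$ to be unbranched, totally geodesic, and tangent to planes of curvature $K_0$.

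If $d=3$, then $G$ is a projective plane of curvature $\frac12$. Thus $E(\phi)\ge16\pi$, and equality forces $\phi$ to be a covering map, which is not null-homotopic. Equality holds for $\phi_0(x)=x\otimes x$ when $n=1$, and for $\mathrm{Id}-x\otimes x$ when $n=2$.

Now let $\min\{n,d-n\}\ge2$. Tangent vectors to $G$ are represented by $(d-n)\times n$ matrices. For Hilbert–Schmidt orthonormal matrices $X,Y$, the sectional curvature in our metric is
$$K=\tfrac14\big(|X^TY-Y^TX|^2+|XY^T-YX^T|^2\big);$$
see Wong [W], whose metric is half of ours. By the singular value decomposition we may take $X$ diagonal with entries $s_i\ge0$. Padding both matrices with zeros to make them square, we find
$$2K=\sum_{i<j}\big[(s_iY_{ij}-s_jY_{ji})^2+(s_iY_{ji}-s_jY_{ij})^2\big]\le\sum_{i<j}(s_i+s_j)^2(Y_{ij}^2+Y_{ji}^2)\le2 .$$
So $E(\phi)\ge8\pi$. After reordering, $K=1$ requires $s_1=s_2=2^{-1/2}$ and $Y_{12}=-Y_{21}=\pm2^{-1/2}$. Hence all planes of curvature $1$ are congruent under $\mathrm O(d)$.

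The complex lines in $\mathbb C^2$ form a unit sphere in $G(2,4)\subset G(n,d)$. It is totally geodesic, being the fixed set in $G(2,4)$ of conjugation by the complex structure. Let $\phi_0$ be an isometric parametrisation of it. Then $E(\phi_0)=8\pi$. The image bundle of $\phi_0$ is the Hopf bundle plus a trivial bundle, so it has $w_2\ne0$, and $\phi_0$ is not null-homotopic. A totally geodesic immersed sphere is determined by one tangent plane. Hence every harmonic sphere of energy $8\pi$ is congruent to a reparametrisation of $\phi_0$. ∎

For Remark 1.2, take $\phi_0$ with values in $G(2,4)$ and let
$$\mathcal N^5=\{(x,v)\in(\mathbb R^3\setminus\{0\})\times\mathbb R^4:\ \phi_0(x/|x|)v=v\}.$$
The tangent projection along $u=(x'/|x'|,0)$ is $\mathrm{Id}_3\oplus\phi_0(x'/|x'|)$, which is the extremal map for $(n,d)=(5,7)$. Adding Euclidean factors to $\mathcal N$ and to the ambient space gives all $n\ge5$ and $d-n\ge2$.
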